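# Unitary representations of quantum groups at roots of unity, without the linkage principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Steinacker constructed finite-dimensional unitary representations of the compact and inner noncompact forms of a quantum group at a root of unity. His proof rests on the strong linkage principle. We prove his theorem, for all Lie types and with the same bound, without linkage. Its place is taken by one identity at generic $q$, which follows from a dimension count and an $\mathfrak{sl}_2$ recursion.

## 1. The theorem

Let $\mathfrak g$ be a complex simple Lie algebra with simple roots $\alpha_i$, fundamental weights $\Lambda_i$, Weyl group $W$ and Weyl vector $\rho$. Put $d_\alpha=(\alpha,\alpha)/2$, normalized to be $1$ on short roots, and $d_i=d_{\alpha_i}$. For a weight $\eta$, call $\eta_i=(\eta,\alpha_i^\vee)$ its *$i$-weight*. Write
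$$[k]_i=\frac{v^{d_ik}-v^{-d_ik}}{v^{d_i}-v^{-d_i}}.$$

Fix $q=e^{\mathrm i\theta}$, where $\theta=2\pi n/m>0$ and $q^{2d_i}\neq1$, and let $q^x=e^{\mathrm i\theta x}$. The algebra $U_q^{fin}$ of [S] is the small quantum group with Cartan generators $H_i$ adjoined. Its generators $E_i=X_i^+$ and $F_i=X_i^-$ have weights $\pm\alpha_i$ and satisfy, with $v=q$,
$$E_iF_j-F_jE_i=\delta_{ij}[H_i]_i. \tag{1}$$
Its simple module of highest weight $\nu$ is finite-dimensional and is denoted $L_q(\nu)$.

Given signs $\varepsilon_i=\pm1$, a module is *unitary for the form $\varepsilon$* if it has a positive definite inner product with
$$H_i^*=H_i,\qquad E_i^*=\varepsilon_iF_i.$$
The *compact form* is the one with all $\varepsilon_i=1$.

**Theorem** ([S, Theorems 3.2 and 5.1]). *Let $\lambda$ be a dominant integral weight.*

**(a)** *If the character of $L_{e^{\mathrm it}}(\lambda)$ is given by Weyl's formula for all $0\le t<\theta$, then $L_q(\lambda)$ is unitary for the compact form.*

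**(b)** *The hypothesis of* (a) *holds if*
$$(\lambda+\rho,\alpha^\vee)\le\Big\lfloor \frac{m}{2nd_\alpha}\Big\rfloor+1\quad\text{for all positive roots }\alpha.$$

**(c)** *Let $z_i\in\mathbb Z$, $\tau=\sum_i\frac{mz_i}{2nd_i}\Lambda_i$ and $\varepsilon_i=(-1)^{z_i}$. Then $L_q(\tau)$ is one-dimensional. The map $X\mapsto X\otimes L_q(\tau)$, with the inner product unchanged, is a bijection from the unitary modules for the compact form to those for the form $\varepsilon$. It takes $L_q(\nu)$ to $L_q(\nu+\tau)$ for every real weight $\nu$.*

In particular, each $\lambda$ in (b) gives finite-dimensional unitary modules $L_q(\lambda+\tau)$ for every form $\varepsilon$. Their weights are integral when $q=e^{\pi\mathrm i/\ell}$ and all $d_i$ divide $\ell$. The separate results of [S] on the Frobenius map and the limit $q\to1$ are not treated here.

### Previous proofs

Part (a) is a continuity argument, also used by Wenzl [W] for weights in the fundamental alcove. Part (c) is a rescaling of generators. The difficulty lies in (b), which [S] deduces from the strong linkage principle. Recent accounts such as [CGP] also obtain the required simplicity of Weyl modules from linkage. The proofs of linkage known to me use:

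- derived induction functors for Lusztig's integral form [APW, A];
- the De Concini–Kac determinant formula and a deformation argument [S98];
- the $R$-matrix and a Harish-Chandra theorem at roots of unity [Sa];
- PBW bases, Lusztig's isomorphisms and homomorphisms between twisted Verma modules [AJS, Va].

The last route is the most elementary of these. For $\mathfrak{gl}_n$, signatures can also be computed in the Gelfand–Tsetlin basis [Ve].

### What is new

The new part is the proof of (b). It uses none of the tools just listed and no affine Weyl group. It makes no distinction between Lie types, or between even and odd roots of unity. The short arguments for (a) and (c) are Steinacker's, and are included in full.

The idea is visible in the three-dimensional module for $\mathfrak{sl}_2$. The operator $1-FE/[2]$ vanishes on the zero weight space, yet it would fix any vector there that is killed by $E$. So no such nonzero vector exists unless $[2]=0$. In general we find a product of rank-one operators with the same two properties. Its denominators give exactly the bound in (b).

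Products of this kind come from the extremal projectors of Asherova–Smirnov–Tolstoy and Khoroshkin–Tolstoy (see [T, M]). The device of following singular vectors along a chain of Verma modules comes from Enright's completions [E] and from the dynamical Weyl group of Tarasov–Varchenko and Etingof–Varchenko [EV]. We use no results from these theories. For the identity needed here, one reduced word and a dimension count suffice, so quantum root vectors and braid relations never appear.

### What is assumed

Besides elementary properties of Weyl groups, we use the following textbook facts.

**Classical facts** (see [H]). The algebra $U(\mathfrak n^-)$ is presented by the Serre relations. For dominant integral $\lambda$, the simple $\mathfrak g$-module of highest weight $\lambda$ is $U(\mathfrak n^-)/\sum_iU(\mathfrak n^-)F_i^{\lambda_i+1}$. It is finite-dimensional, hence unitary for the compact form. The Casimir element acts on a highest weight module of highest weight $\nu$ by $|\nu+\rho|^2-|\rho|^2$.

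**The generic quantum group** [J, Chapter 4]. Over the field $\mathbb C(v)$, the quantum group $\mathbf U$ has a triangular decomposition $\mathbf U^-\otimes\mathbf U^0\otimes\mathbf U^+$, with $\mathbf U^\pm$ presented by the quantum Serre relations. Writing $K_i=v^{d_iH_i}$, it is a Hopf algebra with
$$\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i,\qquad S(E_i)=-K_i^{-1}E_i.$$

Modules and submodules are graded by weights throughout.

## 2. Gram matrices, and parts (a) and (c)

Let $\nu$ be integral, and let $v$ be an indeterminate or a nonzero complex number. Consider a module for the relations (1), generated by a highest weight vector $e$ of weight $\nu$. For words $I=(i_1,\dots,i_k)$ and $J=(j_1,\dots,j_k)$ of the same weight $\gamma=\alpha_{i_1}+\dots+\alpha_{i_k}$, these relations give
$$E_{i_k}\cdots E_{i_1}F_{j_1}\cdots F_{j_k}e=G^\gamma_{IJ}(v)\,e.$$
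Each $G^\gamma_{IJ}$ is an integer polynomial in quantum integers. It therefore lies in $\mathbb Z[v^{\pm1}]$ and is real when $|v|=1$. The matrix $G^\gamma$ is symmetric, because exchanging $E_i$ with $F_i$ and reversing products preserves (1).

A combination of the vectors $F_{j_1}\cdots F_{j_k}e$ generates a proper submodule exactly when its coefficient vector lies in $\ker G^\gamma$. So the simple quotient $L_v(\nu)$ is the span of the words modulo these kernels, and
$$\dim L_v(\nu)_{\nu-\gamma}=\operatorname{rank}G^\gamma(v). \tag{2}$$
This description uses only (1), and it makes sense for every $v$. At $v=1$ it gives the classical simple module. For $|v|=1$, the matrices $G^\gamma(v)$ define a nondegenerate Hermitian form on $L_v(\nu)$ with $H_i^*=H_i$ and $E_i^*=F_i$.

**Proof of (a).** Take $\nu=\lambda$. By (2), the real symmetric matrix $G^\gamma(e^{\mathrm it})$ has constant rank on $[0,\theta)$. By continuity it has constant signature there. It is positive semidefinite at $t=0$, hence on $[0,\theta)$, hence at $t=\theta$. So the form on $L_q(\lambda)$ is positive definite. ∎

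**Proof of (c).** Since $d_i\theta\tau_i=\pi z_i$, we have $[\tau_i]_i=0$ at $v=q$, so $L_q(\tau)$ is one-dimensional. The coproduct used in [S] sends $E_i$ to $E_i\otimes q^{d_iH_i/2}+q^{-d_iH_i/2}\otimes E_i$, and likewise for $F_i$. Thus the generators act on $X\otimes L_q(\tau)=X$ by
$$H_i'=H_i+\tau_i,\qquad E_i'=\mathrm i^{z_i}E_i,\qquad F_i'=\mathrm i^{z_i}F_i.$$
Hence $H_i'$ is self-adjoint if and only if $H_i$ is, and $(E_i')^*=\varepsilon_iF_i'$ if and only if $E_i^*=F_i$. The operation preserves submodules, shifts weights by $\tau$, and is inverted by replacing $\tau$ with $-\tau$. ∎

## 3. An identity at generic $v$

In this section $v$ is an indeterminate, $\lambda$ is dominant integral, and $V=L_v(\lambda)$. Let $M(\nu)=\mathbf U^-e$ be the Verma module. Call a weight vector *singular* if all $E_i$ kill it.

If $x$ has $i$-weight $h$ and $E_ix=0$, induction from (1) gives
$$E_iF_i^ax=[a]_i[h-a+1]_i\,F_i^{a-1}x. \tag{3}$$
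This has two consequences:

- If $x$ is singular and $h\ge0$, then $F_i^{h+1}x$ is singular.
- If $x\ne0$ and $h<0$, then no power of $F_i$ kills $x$.

The first two lemmas are standard, and we include their proofs.

**Lemma 1.** *The module $V$ has Weyl's character. The module $M(c\rho)$ is simple for every integer $c\le-1$. Each $F_i$ acts injectively on every Verma module.*

*Proof.* Let $X$ be $M(\lambda)/\sum_i\mathbf U^-F_i^{\lambda_i+1}e$ or $M(c\rho)$, and let $\nu$ be its highest weight. Each weight space of $X$ is a span of words modulo linear relations with coefficients in $\mathbb Z[v^{\pm1}]$. At $v=1$ these relations present the simple $\mathfrak g$-module $L_1(\nu)$. For $\nu=c\rho$ this follows from the Casimir element, since $|(c+1)\rho-\gamma|>|(c+1)\rho|$ for every nonzero sum $\gamma$ of positive roots.

Setting $v=1$ cannot raise the rank of a matrix. Applying this to the matrix of relations and to $G^\gamma$ gives
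$$\dim X_\eta\le\dim L_1(\nu)_\eta\le\dim L_v(\nu)_\eta\le\dim X_\eta.$$
This proves the first two claims.

Suppose $F_if=0$ for some nonzero homogeneous $f\in\mathbf U^-$. Choose a Verma module in which $fe$ has $i$-weight $-h$, with $h$ an integer greater than the degree of $f$. Then $E_i^hfe=0$ by weights. But (3), with $E_i$ and $F_i$ exchanged and weights negated, gives $E_i^hfe\ne0$. ∎

For $u\in M(\nu)\otimes V$, let $e\otimes\operatorname{top}(u)$ be its component in $e\otimes V$.

**Lemma 2.** *If $M(\nu)$ is simple, then $\operatorname{top}$ maps the singular vectors of weight $\nu+\eta$ in $M(\nu)\otimes V$ bijectively onto $V_\eta$. The singular vectors of weight $\eta$ in $M(0)\otimes V$ form a space of dimension at least $\dim V_\eta$.*

*Proof.* View a vector $u$ of weight $\nu+\eta$ as a linear map of that degree from the graded dual $M(\nu)^*$ to $V$. The equation $E_iu=0$ reads $(1\otimes E_i)u=(S(E_i)\otimes1)u$. So $u$ is singular exactly when this map is $\mathbf U^+$-linear.

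If $M(\nu)$ is simple, so is $M(\nu)^*$. Then $M(\nu)^*=\mathbf U^+e^*$, where $e^*$ is dual to $e$, and comparing dimensions of weight spaces shows that it is free on $e^*$. Hence a $\mathbf U^+$-linear map is freely determined by its value at $e^*$, which is $\operatorname{top}(u)$.

For the second claim, identify every $M(c\rho)$ with $\mathbf U^-$. The singular vectors of weight $c\rho+\eta$ are then the kernel of a fixed finite matrix of Laurent polynomials in $z$ over $\mathbb C(v)$, evaluated at $z=v^c$. This kernel has dimension $\dim V_\eta$ for every $c\le-1$. A minor that vanishes at these infinitely many points also vanishes at $c=0$. ∎

Fix a reduced expression $s_{i_N}\cdots s_{i_1}$ for the longest element of $W$. Put $\sigma_k=s_{i_k}\cdots s_{i_1}$ and $\sigma_0=1$. The roots $\beta_k=\sigma_{k-1}^{-1}\alpha_{i_k}$ are positive. Given a dominant integral weight $\mu$ and an index $1\le k\le N$, we abbreviate
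$$i=i_k,\qquad \eta=\sigma_{k-1}\mu,\qquad p=\eta_i=(\mu,\beta_k^\vee)\ge0,\qquad r=(\sigma_{k-1}\rho)_i=(\rho,\beta_k^\vee)\ge1.$$

**Key Lemma.** *Let $\mu\ne\lambda$ be dominant integral. There are operators $A_k:V_{\sigma_k\mu}\to V_{\sigma_{k-1}\mu}$ of the form*
$$A_k=\Bigg(1+\sum_{a}\frac{c_{k,a}\,F_i^aE_i^a}{\prod_{j=p+1}^{p+a}[j]_i[r+j]_i}\Bigg)E_i^{\,p},\qquad c_{k,a}\in\mathbb Z[v^{\pm1}], \tag{4}$$
*such that $A_1A_2\cdots A_N=0$. The sum is over those $a\ge1$ for which $\eta+a\alpha_i$ is a weight of $V$.*

*Proof.* Let $e_0$ be the generator of $M(0)$, and put $e_k=F_i^re_{k-1}$ and $M_k=\mathbf U^-e_k$. By (3) and Lemma 1, $e_k$ is a nonzero singular vector of weight $\sigma_k\rho-\rho$. We obtain a chain of submodules
$$M(0)=M_0\supset M_1\supset\dots\supset M_N\cong M(-2\rho),$$
where the last isomorphism holds because $M(-2\rho)$ is simple.

Let $Z_k$ be the space of singular vectors of weight $\sigma_k(\mu+\rho)-\rho$ in $M_k\otimes V$. On $Z_k$, let $\operatorname{top}$ denote the coefficient of $e_k$. It takes values in $V_{\sigma_k\mu}$.

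*Step 1: $F_i^{r+p}$ maps $Z_{k-1}$ injectively into $Z_k$.*

The operator $F_i$ is injective on $M(0)\otimes V$. Indeed, on a component whose weight in the second factor is maximal, it acts by the injective operator $F_i\otimes K_i^{-1}$.

A vector $u\in Z_{k-1}$ has $i$-weight $r+p-1$. So $u'=F_i^{r+p}u$ is singular, has the required weight, and has negative $i$-weight. It remains to show that its image in $(M_{k-1}/M_k)\otimes V$ is zero.

The generator of $M_{k-1}/M_k$ is killed by $F_i^r$, and the Serre relations give $F_i^aF_j\in\mathbf U^-F_i^{a-3}$ for $a\ge3$. So $F_i$ is locally nilpotent on $M_{k-1}/M_k$, and therefore on its tensor product with $V$. By the second consequence of (3), the image of $u'$ vanishes.

*Step 2: $\operatorname{top}(u)=\kappa_kA_k\operatorname{top}(u')$, for a scalar $\kappa_k\neq0$ and an operator $A_k$ of the form (4), both independent of $u$.*

Put $f_a=F_i^ae_{k-1}$. The projection of $M_{k-1}$ onto the span of the $f_a$, along the other weight spaces, commutes with $E_i$, $F_i$ and $K_i$. Applied to the first factors of $u$ and $u'$, it gives finite sums
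$$\bar u=\sum_{a\ge0}f_a\otimes x_a,\qquad \bar u'=\sum_{j\ge0}f_{r+j}\otimes y_j.$$
Here $x_0=\operatorname{top}(u)$, $y_0=\operatorname{top}(u')$, and $y_{p+a}$ has weight $\eta+a\alpha_i$. Below, $v^\bullet$ denotes an integer power of $v$ whose value does not matter.

By (3), $E_if_{r+j}=-[j]_i[r+j]_if_{r+j-1}$. So $E_i\bar u'=0$ gives
$$y_j=\frac{v^\bullet}{[j]_i[r+j]_i}\,E_iy_{j-1}\qquad(j\ge1). \tag{5}$$
Comparing coefficients of $f_{r+p+a}$ in $\bar u'=F_i^{r+p}\bar u$ gives
$$y_{p+a}=v^\bullet x_a+\sum_{b\ge1}g_{ab}F_i^bx_{a+b}\qquad(a\ge0),$$
with $g_{ab}\in\mathbb Z[v^{\pm1}]$. This system is triangular with powers of $v$ on the diagonal, so it can be solved without denominators:
$$v^\bullet x_0=y_p+\sum_{a\ge1}g'_aF_i^ay_{p+a},\qquad g'_a\in\mathbb Z[v^{\pm1}].$$
Now use (5) to express $y_{p+a}$ through $E_i^ay_p$, and $y_p$ as a nonzero multiple of $E_i^py_0$. This gives the claim.

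*Step 3: the product vanishes.*

By Step 1 and Lemma 2, the composite
$$Z_0\to Z_1\to\dots\to Z_N\xrightarrow{\ \operatorname{top}\ }V_{\sigma_N\mu}$$
is injective. By Lemma 2 again, $\dim Z_0\ge\dim V_\mu=\dim V_{\sigma_N\mu}$. So every $y\in V_{\sigma_N\mu}$ is the image of some $u\in Z_0$. By Step 2, $A_1\cdots A_Ny$ is a multiple of $\operatorname{top}(u)$.

Since $M(0)$ maps onto the trivial module, $\operatorname{top}:M(0)\otimes V\to V$ is a module homomorphism. Thus $\operatorname{top}(u)$ is a singular vector of weight $\mu\ne\lambda$ in the simple module $V$, and so it is zero. ∎

## 4. Specialization, and part (b)

For each $i$, put $b_i=(\lambda+\rho,\alpha^\vee)$, where $\alpha$ is the dominant root in $W\alpha_i$. Then
$$\xi_i+(w\rho)_i\le b_i\qquad\text{for every weight $\xi$ of $V$ and every $w\in W$.} \tag{6}$$
To see this, conjugate $\alpha_i$ to $\alpha$, and use that all conjugates of $\xi$ are $\le\lambda$ and all conjugates of $\rho$ are $\le\rho$. In particular, $|\xi_i|<b_i$.

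**Proposition.** *Let $\zeta\in\mathbb C^\times$. Suppose that $[k]_i\ne0$ at $v=\zeta$ for all $i$ and all $1\le k<b_i$. Then $L_\zeta(\lambda)$ has Weyl's character.*

*Proof.* Let $R\subset\mathbb C(v)$ be the ring of functions regular at $\zeta$. Let $V_R\subset V$ be the $R$-span of the vectors $F_{j_1}\cdots F_{j_k}e$. By (1), it is stable under all $E_i$ and $F_i$. Its weight spaces are finitely generated and torsion-free over the principal ideal domain $R$, hence free. Therefore
$$\overline V=V_R/(v-\zeta)V_R$$
is a highest weight module at $v=\zeta$ with Weyl's character. We show that it is simple. Suppose that $Y$ is a nonzero proper submodule.

First, the usual $\mathfrak{sl}_2$ symmetry holds in $Y$:
$$E_i^{\xi_i}:Y_{s_i\xi}\to Y_\xi\ \text{ is bijective whenever }\xi_i\ge0. \tag{7}$$
It suffices to check this on each composition factor for the pair $E_i,F_i$. Such a factor has a basis $x,F_ix,\dots,F_i^ax$, where $E_ix=0$ and $F_i^{a+1}x=0$. If $x$ has $i$-weight $h$, then (3) gives $[a+1]_i[h-a]_i=0$. On the other hand,
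$$a+|h-a|=\max(|h|,|h-2a|)<b_i.$$
If $h\ne a$, the hypothesis makes both $[a+1]_i$ and $[h-a]_i$ nonzero. So $h=a$, and (7) follows from (3). In particular, the set of weights of $Y$ is $W$-invariant.

Let $\mu$ be a maximal weight of $Y$. It is dominant, and $\mu\ne\lambda$ because $Y$ is proper. Apply the Key Lemma to $\mu$. For every $a$ occurring in (4), inequality (6) with $\xi=\eta+a\alpha_i$ and $w=\sigma_{k-1}$ gives $p+2a+r\le b_i$. Hence
$$r+p+a<b_i,$$
so no denominator in (4) vanishes at $\zeta$. The operators $A_k$ therefore act on $\overline V$, and $A_1\cdots A_N=0$ there.

For $a\ge1$, the weight $\eta+a\alpha_i=\sigma_{k-1}(\mu+a\beta_k)$ does not occur in $Y$, by $W$-invariance and the maximality of $\mu$. So the sum in (4) kills $Y_\eta$, and $A_k$ restricts to
$$E_i^p:Y_{\sigma_k\mu}\to Y_{\sigma_{k-1}\mu}.$$
This is a bijection by (7). Thus $A_1\cdots A_N$ maps $Y_{\sigma_N\mu}$ onto $Y_\mu\ne0$, a contradiction. ∎

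**Proof of (b).** Since $m/(2nd_\alpha)=\pi/(d_\alpha\theta)$, the assumed bound gives $d_i\theta(b_i-1)\le\pi$. For $0<t<\theta$ and $1\le k<b_i$ we then have $0<d_itk<\pi$. So at $v=e^{\mathrm it}$,
$$[k]_i=\frac{\sin(d_itk)}{\sin(d_it)}>0,$$
and the Proposition applies. The case $t=0$ is classical. This completes the proof of the Theorem. ∎
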